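\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\CC{\mathbb C}\def\TT{\mathbb T}
\def\RKK{\mathcal{R}\!\operatorname{KK}}\def\KK{\operatorname{KK}}
\def\K{\mathcal K}\def\H{\mathcal H}\def\SS{\mathcal S}\def\W{\mathcal W}
\def\op{\mathrm{op}}\def\id{\operatorname{id}}\def\End{\operatorname{End}}\def\eps{\epsilon}
\theoremstyle{plain}\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[$\RKK$-equivalence of noncommutative torus bundles]{$\RKK$-equivalence of principal noncommutative torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
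We show that the $K$-theory group bundle classifies noncommutative principal $\TT^n$-bundles, up to $\RKK$-equivalence and twisting by commutative principal bundles, if and only if $n\le 5$. In this range we describe the classes explicitly. For $n\ge 6$ the universal bundle is not equivalent to its opposite, although their $K$-theory bundles are isomorphic. The case $n=3$ confirms a conjecture of Echterhoff, Nest and Oyono-Oyono. For $n=2$ we also give the complete classification, without twisting, over every finite complex.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the classification, in bivariant $K$-theory, of the noncommutative torus bundles introduced by Echterhoff, Nest and Oyono-Oyono in \cite{ENO1}. An {\em NCP $\TT^n$-bundle} over a locally compact space $X$ is a separable $C_0(X)$-algebra $A$ with a fibre-wise action of $\TT^n$ such that $A\rtimes\TT^n\cong C_0(X,\K)$ over $X$. We assume $n\ge2$ throughout.

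The basic example is $C^*(H_n)$, where $H_n$ is the group with generators $U_1,\dots,U_n$, central generators $q_{ij}$ for $i<j$, and relations $U_iU_j=q_{ij}U_jU_i$. It is a bundle over the dual $T_n=\Lambda^2\RR^n/\Lambda^2\ZZ^n$ of the centre of $H_n$. By \cite[Theorem 2.3]{ENO1}, every NCP bundle is equivariantly Morita equivalent to the twist $Y*f^*C^*(H_n)$ of a pull-back by a principal $\TT^n$-bundle $Y$. We call $f:X\to T_n$ its {\em classifying map}. The $K$-groups of the fibres form a local system $\K_*(A)$, the {\em $K$-theory group bundle}.

Forget the torus action, and write $A\sim B$ if $A$ and $B$ are $\RKK$-equivalent over $X$. The following questions arise in \cite{ENO1}.

\medskip\noindent{\bf Question 1:} When is $A\sim B$?

\smallskip\noindent{\bf Question 2:} Does $\K_*(A)$ determine $A$ up to $\RKK$-equivalence and twisting by commutative bundles?

\medskip
To discuss the second question, let $A$ and $B$ have classifying maps $f$ and $g$, and consider these conditions:
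\begin{enumerate}
\item $Y*A\sim Z*B$ for some principal $\TT^n$-bundles $Y$ and $Z$.
\item $f^*C^*(H_n)\sim g^*C^*(H_n)$.
\item $\K_*(A)\cong\K_*(B)$ as $\ZZ/2$-graded group bundles.
\item $g$ is homotopic to $\pm\Lambda^2\Psi\circ f$ for some $\Psi\in GL_n(\ZZ)$.
\end{enumerate}
One always has (ii)$\Rightarrow$(i)$\Rightarrow$(iii). Theorems 7.2 and 7.5 of \cite{ENO1} show that all four conditions are equivalent if $f$ is constant or if $n=2$. For $n=3$ they give (iii)$\Rightarrow$(iv), and for every $n$ they show that (iv) with the plus sign implies (ii). The minus sign for $n=3$ is conjectured in \cite[Remark 7.6]{ENO1}, where the case $n>3$ is left open. The sequel \cite{ENO2} decides which NCP bundles are $\RKK$-trivial, but leaves Question 1 open even for $\TT^2$-bundles over $\TT^2$. We know of no later progress on these questions.

Our first two theorems answer Question 2 for every $n$.

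\begin{thm}\label{thm-A}
Let $X$ be second countable, locally compact, connected and locally path connected. If $n\le5$, then conditions {\rm(i)--(iv)} are equivalent.
\end{thm}

The pull-back of $C^*(H_n)$ along $-\id:T_n\to T_n$ is the opposite algebra. The pair $f=\id$, $g=-\id$ satisfies (iv), and it satisfies (iii) for every $n$ (see \S\ref{sec-prelim}). So the next result shows that the bound in Theorem \ref{thm-A} is sharp.

\begin{thm}\label{thm-B}
The following are equivalent:
\begin{itemize}
\item[(a)] $n\le5$.
\item[(b)] $C^*(H_n)\sim C^*(H_n)^\op$ over $T_n$.
\item[(c)] $Y*C^*(H_n)\sim Z*C^*(H_n)^\op$ for some principal $\TT^n$-bundles $Y,Z$ over $T_n$.
\end{itemize}
\end{thm}

The failure for $n\ge6$ is a global phenomenon: each fibre is Morita equivalent to its opposite by a theorem of Elliott and Li \cite{EL}.

Our third theorem answers Question 1 for $n=2$. It uses the class
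$$\delta_A=[f]x_1x_2+c_1x_1+c_2x_2\in H^3(X\times\TT^2,\ZZ),$$
where $x_1,x_2$ generate $H^1(\TT^2)$ and, up to fixed signs, $[f]\in H^1(X)$ is the class of $f$ and $c_1,c_2$ are the Chern classes of $Y$. Call a homeomorphism of $X\times\TT^2$ {\em affine} if it has the form $(t,z)\mapsto(t,a(t)\Psi(z))$ with $\Psi\in GL_2(\ZZ)$ and $a\in C(X,\TT^2)$.

\begin{thm}\label{thm-C}
Let $A,B$ be NCP $\TT^2$-bundles over a connected finite simplicial complex $X$. Then $A\sim B$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\delta_B$ is the pull-back of $\delta_A$ under an affine homeomorphism.
\item[(b)] $\delta_A$ has finite order $e$, and $\delta_B=k\Psi^*\delta_A$ for some $\Psi\in GL_2(\ZZ)$ and some integer $k$ prime to $e$.
\end{itemize}
\end{thm}

The paper is arranged as follows. In \S\ref{sec-prelim} we represent equivalences by kernels. This turns Theorem \ref{thm-B} into a problem about a nilpotent group, which we solve in homology in \S\ref{sec-hom} and in $K$-theory in \S\ref{sec-K}. Twisting is removed in \S\ref{sec-twist}. In \S\ref{sec-five} we recover the classifying map from the $K$-theory bundle and prove Theorem \ref{thm-A}. Theorem \ref{thm-C} is proved in \S\ref{sec-two}.

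\section{Preliminaries on NCP bundles and kernels}\label{sec-prelim}

Let $V=\ZZ^n$ have basis $x_1,\dots,x_n$, and let $\Lambda=\Lambda^*V$. Let $\Lambda'$ be a second copy, with generators $x_i'$. Tensor products of graded algebras are graded, and brackets are graded commutators. On $\Lambda$ we use the contractions $\iota_i$, the projection $\Pi$ onto the odd part, $\eps=1-2\Pi$, and the operator $\sigma$ which equals $(-1)^{d(d-1)/2}$ on $\Lambda^d$. If $x_I$ is a monomial of degree $m$, then
\begin{equation}\label{eq-sigma}
\sigma x_I\sigma=(-1)^{m(m-1)/2}x_I\eps^m .
\end{equation}
We identify the cohomology and $K$-theory of $\TT^n\times\TT^n$, and by Poincar\'e duality also its homology and $K$-homology, with $\Lambda\otimes\Lambda'$. An element of $\Lambda\otimes\Lambda'$ is {\em unimodular} if its matrix of coefficients is invertible over $\ZZ$.

We need three known facts.

\smallskip\noindent{\bf (F1)} Over a connected finite complex, an $\RKK$-class between NCP bundles is invertible if it induces an isomorphism on the $K$-theory of one fibre. Indeed, it then does so on every fibre \cite[Remark 4.4]{ENO1}, so it is a fibre-wise $\KK$-equivalence by the UCT. By Dadarlat's theorem \cite[Theorem 1.1]{Da}, a fibre-wise $\KK$-equivalence between separable nuclear continuous fields over a finite-dimensional compact metrizable space is invertible.

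\smallskip\noindent{\bf (F2)} The fibre of $\K_*(A)$ can be identified with $\Lambda$, with the grading shifted by $n$, so that $\gamma\in\pi_1(X)$ acts as multiplication by $\exp(f_*\gamma)$, where $f_*\gamma\in\pi_1(T_n)=\Lambda^2V$. This is \cite[Lemma 4.7, Proposition 6.3 and (6.1)]{ENO1} after Poincar\'e duality. By \eqref{eq-sigma}, conjugation by $\sigma$ replaces $f$ by $-f$. Hence $f$ and $-f$ give isomorphic $K$-theory bundles.

\smallskip\noindent{\bf (F3)} Over a finite complex, $A$ is $\RKK$-equivalent, with degree shift $n$, to the stable continuous-trace algebra $CT(\delta_A)$ with spectrum $X\times\TT^n$ and Dixmier--Douady class
$$\delta_A=\sum_{i<j}[f_{ij}]x_ix_j+\sum_ic_ix_i,$$
with the sign convention of the introduction. The equivalence is \cite[Lemma 3.6]{ENO1}. For the class see \cite[\S3]{RR} and \cite[Theorem 2.3 and Proposition 4.1]{MR}.

\smallskip
Let $\Gamma_n$ be obtained from $H_n\times H_n$ by identifying the two copies of each $q_{ij}$. Then $C^*(\Gamma_n)=C^*(H_n)\otimes_{T_n}C^*(H_n)$. Evaluation at $0\in T_n$ is induced by the quotient map $\Gamma_n\to\ZZ^{2n}$.

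\begin{lem}\label{lem-kernel}
We have $C^*(H_n)\sim C^*(H_n)^\op$ if and only if the image of $K_n(B\Gamma_n)\to K_n(\TT^{2n})$ contains a unimodular element.
\end{lem}
\begin{proof}
Put $A=C^*(H_n)$, and take tensor products over $T_n$. The assembly map is natural, and it is bijective for torsion-free amenable groups \cite{HK}. So the condition says that some $\xi\in K_n(A\otimes A)$ has unimodular fibre at $0$.

The unitaries $U_i^\op\otimes U_i$ commute, so they define a homomorphism $C(\TT^n)\to A^\op\otimes A$. The image of the top class of $K^*(\TT^n)$ has fibre $\prod_i(x_i+x_i')$, which is unimodular. Applying an equivalence $A^\op\sim A$ to the first factor gives $\xi$.

For the converse we use Connes' fundamental class of the noncommutative torus \cite[VI.4]{Co} in a family. The algebra $A\otimes A^\op$ acts on $C(T_n,\ell^2(\ZZ^n))$ by left and right multiplication. The Dirac operator built from the generators of the torus action has compact resolvent, and it has bounded commutators with the $U_i$ and the $U_i^\op$. It defines $\mathcal D\in\RKK_n(T_n;A\otimes A^\op,C(T_n))$, whose fibre at $0$ is the Poincar\'e pairing on $K^*(\TT^n)$. The product of $\xi\otimes1$ and $1\otimes\mathcal D$ is an even class from $A^\op$ to $A$. Its fibre at $0$ is a product of invertible matrices, so (F1) applies.
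\end{proof}

\begin{lem}\label{lem-CT}
Let $X$ be a connected finite complex, and let $\delta,\delta'\in H^3(X\times\TT^n)$ vanish on the fibres. If $CT(\delta)\sim CT(\delta')$ over $X$, then there is a class of degree $n$ in the $K$-theory of $X\times\TT^{2n}$, twisted by $\delta(x)-\delta'(x')$, whose restriction to a fibre $\TT^{2n}$ is unimodular.
\end{lem}
\begin{proof}
The twist $\delta'(x)-\delta'(x')$ is trivial on a tubular neighbourhood of the fibre-wise diagonal. So the Thom class of the diagonal is a class for $CT(\delta')\otimes_XCT(\delta')^\op$, and its fibre is unimodular. Apply the equivalence to the first factor.
\end{proof}

\section{The homology of the group $\Gamma_n$}\label{sec-hom}

We first construct a small complex computing $H_*(\Gamma_n)$. The method is the usual one of twisting cochains; see \cite{Hu} for groups of class two, and \cite{LM} for similar correction terms in the twisted cohomology of tori.

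Let $\SS$ be the exterior algebra on odd generators $s_{ij}=-s_{ji}$, $i\ne j$. In $\SS\otimes\Lambda$ put
$$D_0=\sum_{i<j}s_{ij}x_ix_j,\qquad N_i=\iota_i(D_0)=\sum_jx_js_{ij},\qquad D_1=\frac12\sum_ix_iN_i^2 .$$
Thus $D_1=-\sum_{i<j<k}(s_{ij}s_{ik}+s_{ij}s_{jk}+s_{ik}s_{jk})x_ix_jx_k$. Give $C=\SS\otimes\Lambda\otimes\Lambda'$ the grading in which $s_\gamma x_Ix'_J$ has degree $|\gamma|+2n-|I|-|J|$.

\begin{lem}\label{lem-model}
There are $D_j\in\SS^{j+1}\otimes\Lambda^{j+2}$, $j\ge2$, with the following property. If $D=\sum_{j\ge0}D_j$, then multiplication by $D(x)+D(x')$ is a differential on $C$ with homology $H_*(\Gamma_n,\ZZ)$. The map to $H_*(\ZZ^{2n})$ is given by setting all $s_{ij}=0$.
\end{lem}
\begin{proof}
Let $R=\ZZ[H_n]\otimes\SS$ with $\partial s_{ij}=1-q_{ij}$ for $i<j$. This is the Koszul complex of a central regular sequence, so its only homology is $\ZZ[\ZZ^n]$ in degree $0$. In $R\otimes\Lambda$ put
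\begin{align*}
t_1&=\sum_i(U_i-1)x_i,\qquad t_2=\sum_{i<j}U_jU_is_{ij}x_ix_j,\\
t_3&=-\sum_{i<j<k}U_kU_jU_i(s_{ij}s_{ik}+q_{ik}s_{ij}s_{jk}+s_{ik}s_{jk})x_ix_jx_k.
\end{align*}
Then $\partial t_2=-t_1^2$. The coefficient of $x_ix_jx_k$ in both $t_1t_2+t_2t_1$ and $-\partial t_3$ is
$$U_kU_jU_i\big((q_{ik}q_{jk}-1)s_{ij}+(q_{jk}-q_{ij})s_{ik}+(1-q_{ij}q_{ik})s_{jk}\big).$$
Inductively, for $m\ge4$ the element $\sum_{a+b=m}t_at_b\in R_{m-2}\otimes\Lambda^m$ is a cycle, so it equals $-\partial t_m$ for some $t_m$. Hence $t=\sum t_m$ satisfies $\partial t+t^2=0$.

Let $t'$ be the corresponding element for the second copy of $H_n$ and for $\Lambda'$. It anticommutes with $t$. So $\partial+t+t'$ makes $\ZZ[\Gamma_n]\otimes C$ a complex of free right $\ZZ[\Gamma_n]$-modules. Filtering by the degree in $x,x'$ shows that it maps quasi-isomorphically onto the Koszul resolution of $\ZZ$ over $\ZZ[\ZZ^{2n}]$. It is therefore a free resolution of $\ZZ$. Take coinvariants, and let $D_j$ be the image of $t_{j+2}$.
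\end{proof}

It is convenient to view $C$ as a space of operators. Put $\phi=\sigma\prod_i(x_i-x_i')$, with $\sigma$ acting on the first factor. The map $F\mapsto F\phi$ identifies $\SS\otimes\End(\Lambda)$ with $C$. An element $F\phi$ with $F\in\End(\Lambda)$ is unimodular exactly when $F$ is invertible.

Let $C^k_\rho$ be the tensor product of $\SS^k$ with the operators which raise degrees by $\rho$. It lies in degree $n+k-\rho$. For $a\in\SS\otimes\Lambda$ we have $a(x')\phi=(\sigma a\sigma)\phi$. So by \eqref{eq-sigma} the differential of an even element $F$ is
\begin{equation}\label{eq-d}
[D_0,F]+(D_1F-FD_1\eps)+(D_2F+FD_2)+\cdots .
\end{equation}
The leading part $\partial_0=[D_0,\cdot\,]$ maps $C^k_\rho$ to $C^{k+1}_{\rho+2}$. Let $\H^k_\rho$ be its cohomology.

\begin{lem}\label{lem-H}
\begin{enumerate}
\item If $k\ge1$ and $\rho\ge n-1$, every element of $C^k_\rho$ is a $\partial_0$-boundary.
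\item Let $n\ge3$. Over any field, let $G\in\End(\Lambda)$ have degree $\rho$ and commute with all $x_ix_j$. If $\rho<0$, then $G=0$. If $\rho=0$, then $G$ is a combination of $\Pi$ and $1-\Pi$.
\item Let $n=6$. Then $\H^1_\rho=0$ for $\rho<0$. Every $\partial_0$-cycle in $C^1_1$ has the form $[D_0,G']+b\Pi+b'(1-\Pi)$, with $G'\in C^0_{-1}$ and $b,b'\in\SS^1\otimes V$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A monomial in $C^k_\rho$ contains all the $x_i$ or all the $x_i'$. Say it is $s_{ij}s_\gamma x_1\cdots x_n\,m'$, where $m'\in\Lambda'$ has degree at least $n-1$. Up to sign it is $\partial_0$ of the monomial obtained by deleting $s_{ij}$, $x_i$ and $x_j$.

(ii) The operator $G$ is determined by its values on $\Lambda^0\oplus\Lambda^1$. These satisfy $x_ix_jG(x_i)=0$ and $x_ix_jG(x_k)=x_jx_kG(x_i)$, and the claims follow.

(iii) We first work over $\CC$. The $x_i$ and $\iota_i$ generate $\End(\Lambda)$ as a Clifford algebra. So under $\mathfrak{so}(2n)$
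\begin{equation}\label{eq-Cl}
\End(\Lambda)\cong\bigoplus_{j=0}^{2n}\Lambda^j(V\oplus V^*),
\end{equation}
and the summands for $j=1$ and $j=2n-1$ are $V\oplus V^*$ and $(V\oplus V^*)\eps$. Now $\H^*$ is the cohomology of the abelian nilradical $\mathfrak n=\Lambda^2V$ with these coefficients.

Let $M$ be irreducible with highest weight $\mu$. By Kostant's theorem \cite[Theorem 5.14]{Ko}, $H^1(\mathfrak n,M)$ is an irreducible $\mathfrak{gl}_n$-module. It is generated by a cocycle whose values have weight $r_\alpha\mu$, where $r_\alpha$ is the reflection in $\alpha=e_{n-1}+e_n$. Its degree $\rho$ is the sum of the coordinates of $r_\alpha\mu$. For $n=6$ we get $\rho=j$ if $\mu=(1^j,0^{6-j})$ with $j\le4$. For $\mu=(1^5,0),(1^6),(1^5,-1)$ we get $\rho=3,2,4$. So $\rho<0$ does not occur, and $\rho=1$ occurs only for the two summands just named. This proves (iii) rationally.

It remains to divide by primes. Suppose that $pG=[D_0,G']+b\Pi+b'(1-\Pi)$ with integral data, where $b=b'=0$ if $\rho<0$. Write $b=\sum_{i<j}s_{ij}b_{ij}$, with $b_{ji}=-b_{ij}$. Modulo $p$ we have $[x_ix_j,G'\Pi]=-b_{ij}\Pi$. Since $x_ix_j\cdot x_ix_k=0$, this gives
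$$x_ix_jb_{ik}+x_ix_kb_{ij}=0 .$$
Multiplying by $x_j$ and varying $k$ shows that $b_{ij}=\alpha_{ij}x_j-\alpha_{ji}x_i$ for scalars $\alpha_{ij}$. The same relation then shows that $\alpha_{ij}$ does not depend on $j$. So modulo $p$, $b$ is a combination of the $N_i=[D_0,\iota_i]$, and likewise $b'$. After changing $G'$ we may assume that $p$ divides $b$ and $b'$. Then $p$ divides $G'$ by (ii), and $G$ has the required form.
\end{proof}

Put $\Theta=\sum_iN_ix_i\iota_i\in C^1_1$. Since $[D_0,x_i\iota_i]=-x_iN_i$, we have
\begin{equation}\label{eq-Theta}
[D_0,\Theta\Pi]=-2D_1\Pi=-(D_1-D_1\eps).
\end{equation}

\begin{prop}\label{prop-hom5}
If $n\le5$, then $\phi$ lies in the image of $H_n(\Gamma_n)\to H_n(\ZZ^{2n})$.
\end{prop}
\begin{proof}
We need a cycle $F=1+F_1+F_2+\cdots$ with $F_k\in C^k_k$. By \eqref{eq-Theta}, the choice $F_1=\Theta\Pi$ makes \eqref{eq-d} vanish in $\SS$-degrees at most $2$. For $k\ge2$, the component of $\SS$-degree $k+1$ lies in $C^{k+1}_{k+2}$, and $k+2\ge n-1$. By Lemma \ref{lem-H}(i) we can choose $F_2,F_3,\dots$ successively to cancel these components.
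\end{proof}

\begin{prop}\label{prop-hom6}
The image of $H_6(\Gamma_6)\to H_6(\ZZ^{12})$ contains no unimodular element.
\end{prop}
\begin{proof}
Suppose that $F=\sum F_k$, $F_k\in C^k_k$, is a cycle with $F_0$ invertible. By Lemma \ref{lem-H}(ii), $F_0\in\{\pm1,\pm\eps\}$. The automorphism of $\Gamma_6$ which inverts the generators $U_i$ of the first copy of $H_6$ acts on $H_*(\ZZ^{12})$ by $\eps$. So we may assume $F_0=1$. By \eqref{eq-d} and \eqref{eq-Theta}, $F_1=\Theta\Pi+G$ with $\partial_0G=0$.

From now on we work modulo $2$. The terms with $D_2$ cancel, so the component of \eqref{eq-d} of $\SS$-degree $3$ reads
$$[D_0,F_2]+[D_1,\Theta\Pi]+[D_1,G]=0 .$$
Insert the form of $G$ given by Lemma \ref{lem-H}(iii), and use that $D_0$ and $D_1$ commute. Restricting to $\Lambda^1$, we find $b\in\SS^1\otimes V$ and $F'\in C^2_2$ with
\begin{equation}\label{eq-obs}
D_1\Theta=D_1b+[D_0,F']\qquad\text{in }\SS^3\otimes\operatorname{Hom}(\Lambda^1,\Lambda^5)\otimes\ZZ/2 .
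\end{equation}
We shall construct a linear functional which contradicts this equation.

The space in \eqref{eq-obs} has a basis of symbols $(\gamma;p,q)$. Here $\gamma$ is a set of three edges on the vertices $1,\dots,6$. The symbol sends $x_p$ to $s_\gamma\prod_{i\ne q}x_i$ and kills the other $x_i$. A symbol with a repeated edge is zero. The boundaries $[D_0,F']$ are spanned by the sums
\begin{equation}\label{eq-rel}
\sum_{p\in J}(\gamma',J\setminus p\,;\,p,q)\qquad\text{and}\qquad\sum_{q\in J}(\gamma',J\setminus q\,;\,p,q),
\end{equation}
where $\gamma'$ has two edges and $J$ is a set of three vertices.

The {\em weight} of a symbol is the unordered list of $p$, $q$ and the six endpoints of its edges. It is constant in each sum \eqref{eq-rel}. Call $1,2,3$ {\em inner} and $4,5,6$ {\em outer}. A symbol is {\em admissible} if its weight is $1,1,2,2,3,4,5,6$, the vertex $p$ is inner, and no edge joins two outer vertices. In an admissible symbol, either $q$ is inner and each edge joins an inner to an outer vertex, or $q$ is outer and exactly one edge $ij$ joins two inner vertices. Put $\chi(1)=1$ and $\chi(2)=\chi(3)=0$. Let $\lambda_2$ take the value $\chi(q)$ in the first case, the value $\chi(i)+\chi(j)$ in the second, and the value $0$ on all other symbols.

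\smallskip
{\em The functional $\lambda_2$ kills the sums \eqref{eq-rel}.} We need only consider sums with an admissible term. Let $i,j$ denote inner vertices and $a,a'$ outer ones.

In a sum over $p$, either $J=\{i,j,a\}$ or $J=\{1,2,3\}$. In the first case exactly two terms are admissible, and they have the same value. In the second case all three are admissible, with total value $2(\chi(1)+\chi(2)+\chi(3))=0$.

In a sum over $q$, either $J=\{i,a,a'\}$ or $J=\{i,j,a\}$. In the first case there are again two admissible terms of equal value. In the second the values are $\chi(i)$, $\chi(j)$ and $\chi(i)+\chi(j)$.

\smallskip
{\em The values of $\lambda_2$ on $D_1b$ and $D_1\Theta$.} The operator $D_1s_{lm}x_{m'}$ is the sum of the symbols $(ij,ik,lm\,;p,q)$ over all $i,\{j,k\},p,q$ for which $i,j,k,m',p,q$ are distinct. The weight of such a symbol is obtained from $1,\dots,6$ by adding $i,l,m$ and removing $m'$. So it can be admissible only if, after possibly interchanging $l$ and $m$, we have $m'=m\ge3$ and $\{i,l\}=\{1,2\}$. There are two cases.
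\begin{itemize}
\item If $m=3$, there are three admissible terms. Each has $p=l$ and value $\chi(l)$.
\item If $m$ is outer, the terms with outer $q$ cancel in pairs under the transposition of the other two outer vertices. There remain $(p,q)=(3,l)$, of value $\chi(l)$, and $(p,q)=(l,3)$, of value $0$.
\end{itemize}
Hence $\lambda_2(D_1b)=1$ for the monomials $b=s_{1m}x_m$ with $m\ne1,2$, and $\lambda_2(D_1b)=0$ for all other monomials. Next, $\Theta x_p=\sum_ms_{pm}x_mx_p$. So $D_1\Theta$ is the sum over $l$ and $m$ of the above terms with $m'=m$ and $p=l$. Only $m=3$ contributes, and $\lambda_2(D_1\Theta)=\chi(1)+\chi(2)=1$.

\smallskip
For $3\le i\le6$ let $\lambda_i$ be obtained from $\lambda_2$ by transposing the vertices $2$ and $i$. Put $\lambda=\lambda_2+\dots+\lambda_6$. It kills all boundaries. Both $D_1$ and $\Theta$ are invariant under permutations. So $\lambda(D_1s_{1m}x_m)=4=0$, and hence $\lambda(D_1b)=0$ for all $b$, whereas $\lambda(D_1\Theta)=5=1$. This contradicts \eqref{eq-obs}.
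\end{proof}

\section{The opposite of the universal bundle}\label{sec-K}

In this section we pass from homology to $K$-homology, by way of connective $K$-theory $ku$. Let $\beta$ be the Bott element, and let $r=n(n-1)/2$.

\begin{lem}\label{lem-ss}
For $h=H\ZZ,\,ku,\,KU$ there are spectral sequences converging to $h_*(B\Gamma_n)$, compatible with the maps $H\ZZ\leftarrow ku\to KU$, with the following properties. In total degree $m$ and filtration $k$,
$$E^2=\bigoplus_j\beta^j\,\H^k_{n+k-m+2j},$$
where $j=0$, $j\ge0$ and $j\in\ZZ$, respectively. The differential $d^l$ raises $k$ by $l$ and lowers $m$ by $1$. The permanent cycles in filtration $0$ form the image of $h_*(B\Gamma_n)\to h_*(\TT^{2n})$.
\end{lem}
\begin{proof}
The space $B\Gamma_n$ is the fibre product over $\TT^{2n}$ of the circle bundles of $r$ line bundles $L_{ij}$, with Chern classes $x_ix_j+x_i'x_j'$ up to sign. Attach a half-line $[0,\infty)$ at the origin of each fibre of $L_{ij}$. Let $\W$ be the fibre product of the resulting $r$ spaces.

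Map $S(L_{ij})\times\RR$ to the $ij$-th factor by sending $(v,t)$ to $tv$ if $t\ge0$, and to the point $-t$ of the half-line if $t\le0$. On the one-point compactification of each fibre this is a homotopy equivalence. Hence $\tilde h_{m+r}(\W^+)=h_m(B\Gamma_n)$.

Filter $\W$ by the closed sets on which at least $k$ coordinates lie in the line bundles. The strata are the spaces $\bigoplus_{ij\in\gamma}L_{ij}\times(0,\infty)^{r-k}$ with $|\gamma|=k$. So the Thom isomorphism gives $E^1=\SS\otimes h_*(\TT^{2n})$. The differential $d^1$ is induced by zero sections. It is therefore the Koszul differential of the Euler classes of the $L_{ij}$. The edge map is, up to sign, the projection to $\TT^{2n}$.

Put $a=x_ix_j$ and $b=x_i'x_j'$. Up to sign, the Euler class of $L_{ij}$ in $ku$ is $a+b\pm\beta ab=(a+b)(1\pm\beta a)$. After rescaling the Thom class by a unit, it is $a+b$. Then $d^1=\partial_0\otimes1$ in all three theories.
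\end{proof}

\begin{proof}[Proof of {\rm(a)$\Leftrightarrow$(b)} in Theorem \ref{thm-B}]
We apply Lemma \ref{lem-kernel}. In the spectral sequence for $ku$, a differential $d^k$ from degree $n$ and filtration $0$ lands in a subquotient of
\begin{equation}\label{eq-target}
\bigoplus_{j\ge0}\beta^j\H^k_{k+1+2j}.
\end{equation}

Let $n\le5$. By Lemma \ref{lem-H}(i), the group \eqref{eq-target} vanishes for $k\ge3$, and it equals $\H^2_3$ for $k=2$. So $d^2\phi$ is detected in ordinary homology, where it is zero by Proposition \ref{prop-hom5}. Thus $\phi$ lifts to $ku_n(B\Gamma_n)$, and hence to $K_n(B\Gamma_n)$.

Now let $n\ge6$, and suppose that a unimodular class $\psi$ lifts to $K_n(B\Gamma_n)$. By Lemma \ref{lem-H}(ii), $\psi=\psi_0+\beta\psi_2+\cdots$ with $\psi_\rho\in\H^0_\rho$. The corresponding operator is triangular, so $\psi_0$ is unimodular. It therefore has the form $\sum_I\pm x_Ix'_{I^c}$.

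Take the cap product of the lift with $x_7\cdots x_n$, and push it forward along the projection $\Gamma_n\to\Gamma_6$. The image of the new class in $K_6(\TT^{12})$ has no terms of degree below $6$ in $x,x'$, and its leading term has the same form as before. So it is unimodular, and we may assume $n=6$.

Regard $\psi$ as an element of $E^2(ku)$. The map $E^2(ku)\to E^2(KU)$ is injective, so $d^2\psi=0$ for $ku$. The same map is bijective in degree $6$ and filtration $1$, by Lemma \ref{lem-H}(iii). Hence $E^3(ku)\to E^3(KU)$ is injective in degree $5$ and filtration $3$, and $d^3\psi=0$ for $ku$ as well. For $k\ge4$ the group \eqref{eq-target} vanishes. So $\psi$ lifts to $ku_6(B\Gamma_6)$. Then $\psi_0$ lifts to $H_6(\Gamma_6)$, which contradicts Proposition \ref{prop-hom6}.
\end{proof}

\section{Twisting by commutative bundles}\label{sec-twist}

Since (b) trivially implies (c), the following proposition completes the proof of Theorem \ref{thm-B}.

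\begin{prop}
Let $n\ge4$. If $Y*C^*(H_n)\sim Z*C^*(H_n)^\op$ for some principal $\TT^n$-bundles $Y$ and $Z$, then $C^*(H_n)\sim C^*(H_n)^\op$.
\end{prop}
\begin{proof}
Identify $H^*(T_n)$ with $\SS$. Suppose that
\begin{equation}\label{eq-CT}
CT(D_0+c+h)\sim CT(-D_0+c'+h'),\qquad c,c'\in\SS^2\otimes V,\quad h,h'\in\SS^3 .
\end{equation}
By (F3), the hypothesis has this form with $h=h'=0$, and the conclusion is the case $c=c'=0$, $h=h'=0$.

Take the class given by Lemma \ref{lem-CT}. Its twisted Chern character \cite[\S\S6--7]{AS} lies in the cohomology of $d-\Omega$, where $\Omega$ is the constant-coefficient form on $T_n\times\TT^{2n}$ which represents the twist. This cohomology is computed by constant-coefficient forms. So we get a constant form $\zeta$ with $\Omega\zeta=0$. Its restriction to a fibre is $e^\omega\psi$, where $\psi$ is unimodular and $\omega$ is a $2$-form.

The part of $\Omega\zeta=0$ of $\SS$-degree $1$ says that $e^\omega\psi$ is a $\partial_0$-cycle. By Lemma \ref{lem-H}(ii), it has no terms of degree below $n$, and its term of degree $n$ is $F_0\phi$ with $F_0\in\{\pm1,\pm\eps\}$. Write the $n$-form part of $\zeta$ as $F\phi$, with $F=\sum F_k$ and $F_k\in C^k_{-k}\otimes\RR$. Then
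\begin{equation}\label{eq-F}
[D_0,F]+cF-Fc'\eps+(h-h')F=0 .
\end{equation}

In $\SS$-degree $2$ this gives $[D_0,F_1F_0]=-c\pm c'\eps$. Project to the summand $V\oplus V^*$ of \eqref{eq-Cl}. The projection commutes with $\partial_0$, so $c=\sum_ia_iN_i$ for some $a_i\in\SS^1\otimes\RR$. Multiplying by $\eps$ before projecting gives the same form for $c'$.

The $a_i$ are integral. Indeed, given $i,k,l$, choose $j\notin\{i,k,l\}$. Then the coefficient of $s_{kl}$ in $a_i$ is, up to sign, the coefficient of $s_{kl}s_{ij}x_j$ in $c$. So the $a_i$ define a map $T_n\to\TT^n$. Translation by this map is a homeomorphism over $T_n$ which sends $x_i$ to $x_i+a_i$. It changes $D_0$ by $\sum a_iN_i$ modulo $\SS^3$. Using such translations on both sides, we obtain \eqref{eq-CT} with $c=c'=0$ and with new $h,h'$.

Apply \eqref{eq-F} to this equivalence. In $\SS$-degree $3$ it gives $[D_0,F_2F_0]+(h-h')1=0$. Taking the trace on $\Lambda$ yields $h=h'$. Tensoring over $T_n$ with a continuous-trace algebra of class $-h$, we get $CT(D_0)\sim CT(-D_0)$.
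\end{proof}

\section{The $K$-theory group bundle in rank at most five}\label{sec-five}

We now show that, for $n\le5$, the monodromy determines the classifying map as far as one can hope.

\begin{prop}\label{prop-lin}
Let $n\le5$, let $W$ be a finitely generated free abelian group, and let $f,g:W\to\Lambda^2V$ be linear. Suppose that $\Phi\in GL(\Lambda)$ preserves parity and that $\Phi f(w)=g(w)\Phi$ for all $w$. Then $g=\pm\Lambda^2\Psi\circ f$ for some $\Psi\in GL(V)$.
\end{prop}
\begin{proof}
For every integer $m\ge0$, $f(w)$ vanishes modulo $m$ exactly when $g(w)$ does. So, after dividing by the common kernel and enlarging $W$ inside $W\otimes\QQ$, we may assume that $f$ and $g$ are isomorphisms onto direct summands.

We may also assume $n=5$, by adding basis vectors to $V$. Indeed, any $\Psi$ as in the conclusion maps the smallest summand $V_f$ with $f(W)\subseteq\Lambda^2V_f$ onto $V_g$, and this restriction extends to an automorphism of the original lattice.

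Suppose first that $f(w)^2=0$ for all $w$. Then the same holds for $g$. In a suitable basis, a summand consisting of decomposable forms is $x_1\langle x_2,\dots,x_{e+1}\rangle$ or $\Lambda^2\langle x_1,x_2,x_3\rangle$. In rank $3$, the two types are distinguished by the rank of $f(W)\Lambda$, which is $14$ or $16$. So $f(W)$ and $g(W)$ have the same type. Every automorphism of such a summand has the form $\pm\Lambda^2\Psi$, and we are done.

Now let some $f(w)$ have rank $4$. Then $\Lambda^5$ is the saturation of $f(W)^2\Lambda^{\rm odd}$, and $\Lambda^3\oplus\Lambda^5$ is the set of odd $z$ with $f(W)z\subseteq\Lambda^5$. The same holds for $g$. So $\Phi$ induces automorphisms $\Phi_1$, $\Phi_3$ and $\eta=\pm1$ of $\Lambda^1$, $\Lambda^3$ and $\Lambda^5$. Changing $g$ by $\Lambda^2\Phi_1^{-1}$, we may assume $\Phi_1=1$. Then
\begin{equation}\label{eq-N}
\Phi_3(f(w)v)=g(w)v,\qquad g(w)^2=\eta f(w)^2\qquad(w\in W,\ v\in V).
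\end{equation}
We are still free to replace $(g,\Phi_3)$ by $(-g,-\Phi_3)$. The coordinates of $f(w)^2$ are five quadratic forms on $W$. We distinguish cases by the degree of their greatest common divisor.

\smallskip
{\em Degree 2.} All $f(w)^2$ and $g(w)^2$ are multiples of one element of $\Lambda^4V$. So $f$ and $g$ take values in $\Lambda^2V'$ for a summand $V'$ of rank $4$, and $\Phi_3$ preserves $\Lambda^3V'$. Let $S\in GL(V')$ be its adjoint, so that
$$g(w)\,v\,v'=f(w)\,v\,(Sv')\qquad(v,v'\in V').$$
If $S=\pm1$, then $g=\pm f$. Otherwise, note that $S$ is the quotient of two alternating forms on $V'$. So it is annihilated by their quadratic Pfaffian polynomial, and each $S-t$ has even rank.

It follows that $V'=L_1\oplus L_2$, where the $L_i$ are $S$-invariant of rank $2$ and $S$ is not scalar on either. If the polynomial is irreducible, this is Bass's theorem that lattices over a quadratic order are direct sums of ideals \cite[Theorem 1.7]{Ba}. If $S^2=1$, it follows because $V'$ is a sum of trivial, sign and regular representations of $\ZZ/2$. If $(S\mp1)^2=0$, use the Smith normal form of $S\mp1$.

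Each $L_i\otimes\QQ$ is spanned by a pair $v,Sv$, and $f(w)v(Sv)=g(w)vv=0$. So $f(w)$ and $g(w)$ kill $\Lambda^2L_i$. With $\Psi=1\oplus S|_{L_2}$ we get $g(w)vv'=f(w)(\Psi v)(\Psi v')$ for all $v,v'\in V'$. This means $g=\pm\Lambda^2\Psi^{-1}\circ f$.

\smallskip
{\em Degree 0.} The common zero set of the quadratic forms has codimension at least $2$. So, for a Zariski dense set of rational planes $P\subseteq W\otimes\CC$, the forms $f(w)$ and $g(w)$ have rank $4$ for all nonzero $w\in P$. Fix such a plane, with basis $w_1,w_2$. By Kronecker's classification of alternating pencils \cite{Th}, there is a single congruence class of such pencils on $\CC^5$. Thus, in a suitable complex basis,
$$f(w_1)=x_1y_1+x_2y_2,\qquad f(w_2)=x_1y_2+x_2y_3,$$
and $g=\Lambda^2\Psi\circ f$ on $P$ for some $\Psi\in GL_5(\CC)$.

The squares $f(w)^2$, $w\in P$, span $x_1x_2\Lambda^2V_\CC$. So the plane $V_P=\langle x_1,x_2\rangle$ is rational. By \eqref{eq-N}, $\Psi$ preserves $V_P$ and acts on the quotient by a scalar $b$. The map $P\otimes V_P\to\Lambda^3V_\CC$, $w\otimes x\mapsto f(w)x$, has image $x_1x_2V_\CC$, and its kernel is spanned by $w_1\otimes x_1+w_2\otimes x_2$. By \eqref{eq-N}, $g$ gives the same kernel. So $\Psi$ acts on $V_P$ by a scalar $a$, and $(ab)^2=\eta$. On $P$ we now have $g\equiv ab\,f$ modulo $\Lambda^2V_P$. Hence $ab$ is rational, and so $ab=\pm1$.

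One of the two signs occurs for a dense set of planes, and we may assume that it is $+$. Then $g-f$ has rank at most $1$. If it is nonzero, its image determines $V_P$ for a dense set of planes. So there is an integral basis $x_1,x_2,y_1,y_2,y_3$ of $V$, with $V_0=\langle x_1,x_2\rangle$, such that
$$f=q\,x_1x_2+\sum_jp_jy_j,\qquad g=f+t\,x_1x_2,\qquad q,t\in W^*,\quad p_j:W\to V_0 .$$
The products $f(w)x=g(w)x$, $x\in V_0$, span $x_1x_2V$ rationally. So $\Phi_3$ is the identity on $x_1x_2V$.

Suppose that all $p_j(w)$ vanish modulo $m$. Then $f(w)y_1$ lies in $x_1x_2V$ modulo $m$, and \eqref{eq-N} gives $t(w)\equiv0$ modulo $m$. As this holds for all $w$ and $m$, the form $t$ is an integral combination of the coordinates of the $p_j$. Thus $t\,x_1x_2=\sum p_jz_j$ with $z_j\in V_0$, and the shear $y_j\mapsto y_j+z_j$ carries $f$ to $g$.

\smallskip
{\em Degree 1.} Here $f(w)^2=\ell(w)\zeta(w)$, with $\ell$ and $\zeta$ linear and $\zeta$ of rank at least $2$. Choose a primitive $w_1\in\ker\ell$ with $\zeta(w_1)\ne0$. Then $f(w_1)=x_1x_2$, where $V_0=\langle x_1,x_2\rangle$ is a summand. By \eqref{eq-N} we have $g(w_1)=\pm x_1x_2$, and we may assume that the sign is $+$. So $\Phi_3$ is the identity on $x_1x_2V$.

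Polarization gives $2x_1x_2f(w)=\ell(w)\zeta(w_1)$ and $x_1x_2g(w)=\eta\,x_1x_2f(w)$. Hence, in a suitable basis,
$$f=q\,x_1x_2+\sum_jp_jy_j+d\,y_2y_3,\qquad g=q'x_1x_2+\sum_jp'_jy_j+\eta d\,y_2y_3,$$
with $q,q',d\in W^*$, $d\ne0$ and $p_j,p_j':W\to V_0$. For $x\in V_0$, the product $f(w)x$ lies in $x_1x_2V$ modulo $d(w)$. So $p_j'(w)\equiv p_j(w)$ modulo $d(w)$ for all $w$. That is, $p'_j-p_j\in dV_0$, where $dV_0$ denotes the set of maps $w\mapsto d(w)z$ with $z\in V_0$. Next,
$$\tfrac12f^2=d\,p_1y_1y_2y_3+(qd\,x_1x_2-p_2p_3)y_2y_3-p_1p_2y_1y_2-p_1p_3y_1y_3 .$$
Here $p_1\ne0$, since otherwise we would be in degree 2. From \eqref{eq-N} we get $p_1'=p_1$ and $p_1(p_j'-\eta p_j)=0$ for $j=2,3$.

We claim that $\eta=-1$ can be reduced to $\eta=1$, keeping the conditions $g^2=\eta f^2$ modulo $y_1$, $p_1'=p_1$ and $p_j'-p_j\in dV_0$. So let $\eta=-1$.
\begin{itemize}
\item If $p_1$ has rank $1$, we may assume that it takes values in $\ZZ x_1$. Then so does each $p_j'+p_j$. Replace $f$ by $-\Lambda^2\Psi\circ f$, where $\Psi$ changes the sign of $x_1$.
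\item If $p_1$ has rank $2$, then $p'_j+p_j=c_jp_1$ for $j=2,3$, with $c_j\in\QQ$. After an $SL_2(\ZZ)$-change of $y_2,y_3$ we have $c_2=0$. Replace $f$ by $\Lambda^2\Psi\circ f$, where $\Psi$ changes the sign of $y_2$.
\end{itemize}
In both cases $d$ changes sign, and so does $f^2$ modulo $y_1$. The map $p_1$ is unchanged, and the congruences persist. This proves the claim.

Finally, a shear $y_j\mapsto y_j+z_j$, with $z_j\in V_0$ and $j=2,3$, makes $p_j=p_j'$ for all $j$. It does not change $f^2$ modulo $y_1$. Then $g=f+t\,x_1x_2$ for some $t\in W^*$. Comparing squares modulo $y_1$ gives $td=0$, and hence $g=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
We know that (ii)$\Rightarrow$(i)$\Rightarrow$(iii). Assume (iii). By (F2), a parity-preserving automorphism of $\Lambda$ intertwines $\exp(f_*\gamma)$ and $\exp(g_*\gamma)$ for all $\gamma\in\pi_1(X)$. Taking logarithms, we see that it intertwines $f_*\gamma$ and $g_*\gamma$. Apply Proposition \ref{prop-lin} to the image $W$ of $\pi_1(X)$ in $\Lambda^2V\oplus\Lambda^2V$. It gives $g_*=\pm\Lambda^2\Psi\circ f_*$. Since $X$ is locally path connected, maps to a torus which agree on $\pi_1(X)$ are homotopic. This proves (iv).

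Assume (iv). Homotopies and composition with $\Lambda^2\Psi$ do not change the $\RKK$-class of $f^*C^*(H_n)$, by \cite[Corollary 3.3 and Theorem 2.10]{ENO1}. Pulling back the equivalence of Theorem \ref{thm-B}(b) along $f$ shows that passing from $f$ to $-f$ does not change it either. This proves (ii).
\end{proof}

\begin{remark}
For $n\ge6$, the implication (ii)$\Rightarrow$(iv) fails too. Let $V_1,V_2$ be spanned by $x_1,x_2,x_3$ and by $x_4,x_5,x_6$. Let $f:T_3\times T_3\to T_n$ be induced by $\Lambda^2V_1\oplus\Lambda^2V_2\subseteq\Lambda^2V$, and put $g(a,b)=f(a,-b)$. Then (ii) holds, by Theorem \ref{thm-B} for $n=3$. A matrix $\Psi$ as in (iv) would preserve $V_1$ and $V_2$, and $\Lambda^2\Psi$ would be $-1$ on one of the $\Lambda^2V_i$. This is impossible, because $\det\Lambda^2\Psi_0=1$ for all $\Psi_0\in GL_3(\ZZ)$.
\end{remark}

\section{The two-dimensional case}\label{sec-two}

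\begin{proof}[Proof of Theorem \ref{thm-C}]
We write $f$ for $[f]$, and we put $\delta=\delta_A$, $\delta'=\delta_B$ and $c=(c_1,c_2)$.

Condition (a) gives $CT(\delta)\cong CT(\delta')$ over $X$, and so $A\sim B$ by (F3). Assume (b). By case (a) we may take $\Psi=1$. Since $H^1(X)$ is torsion-free, the classifying maps are null-homotopic. So $A\sim C(Y)$ and $B\sim C(Y')$ for principal bundles with Chern classes $c$ and $kc$.

For each $j\equiv k$ modulo $e$ there is a bundle map $Y\to Y'$ which is the $j$-th power on the fibres. It gives a class $[j]\in\RKK(X;C(Y'),C(Y))$, which acts on $\Lambda^d\subseteq K^*(\TT^2)$ by $j^d$. Choose $l,t$ with $kl=1+e^2t$. The class $(l-1)[k]+[k-e^2t]$ acts by $l$ on $\Lambda^0$, by $1$ on $\Lambda^1$, and by an integer $l'\equiv k$ modulo $e^2$ on $\Lambda^2$. Write $ll'=1+e^2t'$.

We use two more classes. Fibre integration over $Y'$, followed by pull-back to $Y$, sends $x_1x_2$ to $\pm1$ and kills $\Lambda^0\oplus\Lambda^1$. Since $ec=0$, there is a bundle map $Y\to X\times\TT^2$ which is the $e$-th power on the fibres. Compose $[k]$ with multiplication by the pull-back of the Bott class along this map. The result sends $1$ to $e^2x_1x_2$ and kills $\Lambda^1\oplus\Lambda^2$. So a combination of our classes acts by $1$ on $\Lambda^1$, and by $\left(\begin{smallmatrix}l&t'\\e^2&l'\end{smallmatrix}\right)$ on $\Lambda^0\oplus\Lambda^2$. It is invertible by (F1).

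Conversely, let $A\sim B$. Take the class $\xi$ of Lemma \ref{lem-CT}, with twist $\Omega=\delta(x)-\delta'(x')$, and let $m$ be its rank. In the twisted Atiyah--Hirzebruch spectral sequence we have $d_3=Sq^3_\ZZ-\Omega$, by \cite[Proposition 4.6]{AS}. Moreover $Sq^3_\ZZ$ vanishes on $H^0$ and $H^2$. In particular $m\Omega=0$.

\smallskip
{\em The case $m\ne0$.} Then $\delta$ and $\delta'$ are torsion classes. So $A\sim C(Y)$ and $B\sim C(Y')$, with torsion Chern classes $c$ and $c'$. The equivalence induces an isomorphism of Leray--Serre spectral sequences \cite{ENO2}. For $Y$, the differential $K^1(\TT^2)\to H^2(X,K^0(\TT^2))$ sends $x_i$ to $c_i\otimes1$, up to a fixed sign. This follows by naturality from the Gysin sequence of a circle bundle.

Let $G\in GL_2(\ZZ)$ be the matrix of the equivalence on $K^1(\TT^2)$, and let $k$ be the rank of the image of $1$. Then $Gc'=kc$. The inverse equivalence gives $G^{-1}c=k'c'$ for some integer $k'$. So $kk'c=c$, and (b) holds.

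\smallskip
{\em The case $m=0$.} Then $\xi$ has a leading term $\xi_2\in H^2(X\times\TT^4)$ with $\Omega\,\xi_2=0$. By unimodularity, the coefficients of $x_1x_2$ and $x_1'x_2'$ in $\xi_2$ are $\pm1$, and the coefficients of the $x_ix_j'$ form an invertible matrix. Change the sign of $\xi$ if necessary, and apply an affine homeomorphism in the primed variables. We then have
$$\xi_2=z_1z_2+\theta,\qquad z_i=x_i-x_i',\qquad\theta=\tau x_1'x_2'+u_1x_1'+u_2x_2'+v,$$
with $u_i\in H^1(X)$, $v\in H^2(X)$ and $1+\tau=\pm1$.

Regard $\delta$ and $\delta'$ as polynomials in $x'$, and let $\partial_i$ be the left derivative with respect to $x_i'$. Then
$$\Omega=\delta-\delta'+z_1\partial_1\delta+z_2\partial_2\delta+fz_1z_2 .$$
The coefficients of $z_1z_2$ and $z_1$ in $\Omega\,\xi_2=0$ give $\delta'=\delta+f\theta$ and $(\partial_1\delta)\theta=0$. Applying $\partial_2$ to the second equation gives $f\theta=-(\partial_2\theta)\partial_1\delta$. So $\delta'$ is obtained from $\delta$ by the substitution
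$$x_1'\mapsto x_1'-\partial_2\theta=(1+\tau)x_1'+u_2 .$$
This substitution is affine, so (a) holds.
\end{proof}

Over a closed oriented surface there is no torsion and no $H^3$, and Theorem \ref{thm-C} takes the following form. For $X=\TT^2$ it decides the cases left open in \cite{ENO2}.

\begin{cor}
An NCP $\TT^2$-bundle over a closed connected oriented surface $X$ is classified up to $\RKK$-equivalence by $\pm[f]\in H^1(X)$ together with the subgroup of $H^2(X)$ generated by $c_1$, $c_2$ and $[f]\cup H^1(X)$.
\end{cor}
\begin{proof}
Translations change the $c_i$ by arbitrary elements of $[f]\cup H^1(X)$. A matrix $\Psi$ acts linearly on $c$ and multiplies $[f]$ by $\det\Psi$. Finally, $SL_2(\ZZ)$ acts transitively on the generating pairs of a cyclic group.
\end{proof}

\section{Some final comments}

Question 2 is now settled for every $n$. Question 1 is settled only for $n=2$ over finite complexes, and up to twisting for $n\le5$. We do not have the untwisted classification for $n\ge3$. For $n\ge6$ we do not have a complete invariant even up to twisting. Theorem \ref{thm-B} shows that such an invariant must contain more than the action of $\pi_1(X)$: at the least, it must detect the $2$-primary obstruction of Proposition \ref{prop-hom6}.

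\begin{thebibliography}{ENO2}
\bibitem[AS]{AS} M.~Atiyah and G.~Segal, \emph{Twisted $K$-theory and cohomology}, in: Inspired by S.~S.~Chern, World Scientific, 2006; arXiv:math/0510674.
\bibitem[Ba]{Ba} H.~Bass, \emph{Torsion free and projective modules}, Trans. Amer. Math. Soc. 102 (1962), 319--327.
\bibitem[Co]{Co} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
\bibitem[Da]{Da} M.~Dadarlat, \emph{Fiberwise $KK$-equivalence of continuous fields of C*-algebras}, J. $K$-Theory 3 (2009), 205--219.
\bibitem[ENO1]{ENO1} S.~Echterhoff, R.~Nest and H.~Oyono-Oyono, \emph{Principal noncommutative torus bundles}, Proc. London Math. Soc. 99 (2009), 1--31. Numbering follows arXiv:0810.0111.
\bibitem[ENO2]{ENO2} S.~Echterhoff, R.~Nest and H.~Oyono-Oyono, \emph{Fibrations with noncommutative fibers}, J. Noncommut. Geom. 3 (2009), 377--417.
\bibitem[EL]{EL} G.~A.~Elliott and H.~Li, \emph{Strong Morita equivalence of higher-dimensional noncommutative tori. II}, Math. Ann. 341 (2008), 825--844.
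\bibitem[HK]{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.
\bibitem[Hu]{Hu} J.~Huebschmann, \emph{Perturbation theory and free resolutions for nilpotent groups of class 2}, J. Algebra 126 (1989), 348--399.
\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.
\bibitem[LM]{LM} F.~Lin and M.~Miller Eismeier, \emph{Monopoles, twisted integral homology, and Hirsch algebras}, Geom. Topol. 28 (2024).
\bibitem[MR]{MR} V.~Mathai and J.~Rosenberg, \emph{T-duality for torus bundles with H-fluxes via noncommutative topology, II}, Adv. Theor. Math. Phys. 10 (2006), 123--158.
\bibitem[RR]{RR} I.~Raeburn and J.~Rosenberg, \emph{Crossed products of continuous-trace C*-algebras by smooth actions}, Trans. Amer. Math. Soc. 305 (1988), 1--45.
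\bibitem[Th]{Th} R.~C.~Thompson, \emph{Pencils of complex and real symmetric and skew matrices}, Linear Algebra Appl. 147 (1991), 323--371.
\end{thebibliography}
\end{document}
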